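\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dht}{\operatorname{dht}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\pgrade}{\operatorname{p-grade}}
\newcommand{\pdepth}{\operatorname{p-depth}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
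\newcommand{\Q}{\mathbb Q}
\newenvironment{pf}{\par{\it Proof:} }{\qed\par\medskip}

\begin{document}

\title[The Glaz-Hamilton problem]{The Glaz-Hamilton Problem for Cohen-Macaulay Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Cohen-Macaulay property from Noetherian rings to all commutative rings so that it holds for coherent regular rings, is local, passes to and from polynomial rings, and descends to module retracts under finite extensions. This solves a problem of Glaz and Hamilton. The finiteness hypothesis cannot be dropped under any definition: we prove that every normal Noetherian domain containing $\Q$ is a ring of invariants, and a module retract, of a coherent regular ring.
\end{abstract}

\maketitle

\section{Introduction}

The Cohen-Macaulay condition is useful in Noetherian algebra largely because it holds for regular rings and survives the standard constructions. Glaz (\cite{G1}, \cite{G2}) asked for a notion of Cohen-Macaulay for arbitrary rings having the first three of the following properties, and Hamilton \cite{Ha} added the last two. The problem is recorded in this form in \cite[Section 1]{AT}.
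\begin{enumerate}
\item[(G1)] For Noetherian rings it is the usual notion.
\item[(G2)] Coherent regular rings are Cohen-Macaulay.
\item[(G3)] If a group $G$ acts on a coherent regular ring $S$, the ring $S^G$ is a module retract of $S$, and $S$ is finite over $S^G$, then $S^G$ is Cohen-Macaulay.
\item[(H1)] $R$ is Cohen-Macaulay if and only if $R[t]$ is.
\item[(H2)] $R$ is Cohen-Macaulay if and only if $R_\p$ is for all primes $\p$.
\end{enumerate}
In this paper we give a definition which has all five properties.

Several candidates have been studied. One may require that depth equal dimension at every prime, with depth measured by polynomial grade \cite{G2} or by cohomology with supports \cite{An2}, but this excludes valuation domains of dimension two and so violates (G2). Hamilton and Marley \cite{HM} used \v Cech cohomology and weak proregularity to define parameter sequences, and obtained a notion satisfying (G1), (G2), and the ``if'' halves of (H1) and (H2). They proved (G3) for finite groups of invertible order in dimension at most two. Asgharzadeh and Tousi \cite{AT} removed the restriction on the dimension for a modified notion. Polynomial rings over certain coherent regular rings are treated in \cite{KW} and \cite{An1}. However, Ando \cite{An1} has recently shown that the notion of Hamilton and Marley satisfies neither (H1) nor (H2).

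Our starting point is that the dimension of a Noetherian local ring is the largest depth attained by a suitably normalized complex (cf.\ \cite{IMSW}). Call a bounded complex $X$ over a quasi-local ring $(R,\m)$ {\it proper} if it has a morphism, nonzero on $H^0$, to a bounded complex whose cohomology is killed by a power of $\m$. Every module $M$ with $M\neq\m M$ is proper. The supremum of the depths of the proper complexes will be called the {\it derived height} of $R$. We say that a ring is {\it Cohen-Macaulay} if depth and derived height agree at each prime; that is, if locally no proper complex is deeper than the ring.

In section five we prove the five properties (Theorem \ref{main}). In place of (G3) we obtain the theorem of Hochster and Eagon \cite{HE} for finite extensions of arbitrary rings: a module retract $R$ of a Cohen-Macaulay ring which is finite over $R$ is Cohen-Macaulay. For the invariants of a finite group of invertible order, the extension need not even be finite (Corollary \ref{invariants}). In section six we show that (G3) is false for every definition satisfying (G1) once its finiteness hypothesis is deleted. Indeed, every Krull domain containing $\Q$ is a ring of invariants and a module retract of a coherent domain of weak dimension at most two (Theorem \ref{wild}). Thus the theorem of Hochster and Roberts \cite{HR} on pure subrings does not extend to coherent regular rings of characteristic zero. It does extend in prime characteristic, for excellent subrings (Proposition \ref{charp}).

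Section two collects facts on grade and purity, and section three develops derived height. The hardest of the five properties is (G2). It rests on section four, where we prove that if $(A,\m,k)$ is quasi-local, $\m=\m^2$, and $k$ has finite flat dimension, then $\Tor_i^A(k,k)=0$ for all $i>0$ (Theorem \ref{idempotent}).

Rings are commutative with identity, and quasi-local rings need not be Noetherian. A ring is {\it coherent regular} if each finitely generated ideal is finitely presented and has finite projective dimension; this property localizes. A subring $R\subseteq S$ is a {\it module retract} if the inclusion splits over $R$. A ring map $R\to S$ is {\it pure} if $M\to S\otimes_RM$ is injective for all $R$-modules $M$. Split maps and faithfully flat maps are pure. Morphisms of complexes are taken in the derived category $D(R)$, boundedness refers to cohomology, and $H_i=H^{-i}$. We write $Z^\vee=\Hom_{\mathbb Z}(Z,\Q/\mathbb Z)$ and use $\x,\y$ for finite sequences of ring elements.

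\section{\v Cech cohomology and the grade of a complex}

Let $C(\x)$ be the \v Cech complex of $\x$, let $K(\x)$ be the Koszul chain complex, and let $K^*(\x)=\Hom_R(K(\x),R)$. There are natural maps $C(\x)\to R\to K(\x)$. For a complex $X$, the modules $H^i_\x(X)=H^i(C(\x)\otimes_RX)$ are $(\x)$-torsion. If $X$ has $(\x)$-torsion cohomology, then $C(\x)\otimes_RX\to X$ is a quasi-isomorphism. When $H^i(X)=0$ for $i\ll0$ we put
$$\pgrade(\x,X)=\inf\{i\mid H^i_\x(X)\neq0\}.$$
For a module this is the polynomial grade of the ideal $(\x)$, by \cite[Proposition 2.7]{HM}. If $(R,\m)$ is quasi-local, $\pdepth X$ denotes the supremum of $\pgrade(\x,X)$ over all $\x$ in $\m$. If $u\in\m$ is a non-zero-divisor, then $\pdepth R=1+\pdepth R/uR$ \cite[Proposition 2.6]{HM}.

\begin{lem}\label{grade}
Let $X$ be a complex with $H^i(X)=0$ for $i\ll0$.
\begin{enumerate}[(a)]
\item $\pgrade(\x,X)=\inf\{i\mid H^i(K^*(\x)\otimes_RX)\neq0\}$.
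\item If $(\x)\subseteq\sqrt{(\y)}$ then $\pgrade(\x,X)\le\pgrade(\y,X)$.
\item If $N$ is an $(\x)$-torsion module with $\fd_RN\le d<\pgrade(\x,X)$, then $H^0(N\Lo_RX)=0$.
\end{enumerate}
\end{lem}

\begin{pf}
Let $g=\pgrade(\x,X)$. Each of $K^*(\x)\otimes X$, $C(\y)\otimes X$, and $N\Lo X$ has $(\x)$-torsion cohomology. So we may replace $X$ by $C(\x)\otimes X$, which has no cohomology in degrees below $g$. The first two complexes then have no cohomology below $g$, and the third has none below $g-d$. If $g$ is finite, $H^g(K^*(\x)\otimes X)$ is the annihilator of $(\x)$ in the nonzero torsion module $H^g_\x(X)$, and so is nonzero.
\end{pf}

For a quasi-local ring $(R,\m,k)$, let $\N(R)$ be the class of bounded complexes whose cohomology is annihilated by a power of $\m$. These are the complexes obtained from $k$-vector spaces by finitely many shifts and cones. The class is closed under $(-)^\vee$.

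\begin{lem}\label{nil}
For each $Y\in\N(R)$ there is an integer $t\ge1$ such that:
\begin{enumerate}[(a)]
\item every element of $\m^t$ acts as zero on $Y$ in $D(R)$;
\item for $\y=y_1,\dots,y_r$ in $\m$, every morphism $X\to Y$ factors through $X\to K(\y^t)\otimes_RX$, where $\y^t=y_1^t,\dots,y_r^t$.
\end{enumerate}
\end{lem}

\begin{pf}
Suppose $Y'\to Y\to Y''$ is an exact triangle, $a$ acts as zero on $Y'$, and $b$ acts as zero on $Y''$. Then multiplication by $b$ on $Y$ factors through $Y'$, so $ab$ acts as zero on $Y$. Part (a) follows by induction on the number of cones used to build $Y$. Since $K(y_i^t)\otimes X$ is the cone of multiplication by $y_i^t$ on $X$, we get (b) by applying (a) $r$ times.
\end{pf}

We also need two standard facts on purity (cf.\ \cite[Section 2]{HH2}).

\begin{lem}\label{pure}
Let $R\to S$ be pure.
\begin{enumerate}[(a)]
\item $H^i(Z)\to H^i(S\Lo_RZ)$ is injective for every complex $Z$.
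\item If $\p$ is a prime of $R$, then $R_\p\to S_\q$ is pure for some prime $\q$ lying over $\p$.
\end{enumerate}
\end{lem}

\begin{pf}
For (a), let $F$ be a K-flat resolution of $Z$. Then $H^i(F)$ is contained in the cokernel $W$ of $F^{i-1}\to F^i$, and $W\to S\otimes_RW$ is injective.

For (b), localize so that $R$ is quasi-local with maximal ideal $\p$. Let $E$ be the injective hull of $R/\p$ and $e\in E$ the image of $1$. Any nonzero element of any module can be sent to $e$ by a map into $E$. Hence an $R$-algebra $T$ is pure if and only if $1\otimes e\neq0$ in $T\otimes_RE$. The annihilator of $1\otimes e$ in $S$ is thus a proper ideal containing $\p S$, and any prime $\q$ containing it will do.
\end{pf}

\section{Derived height}

\begin{df}
Let $R$ be quasi-local. A bounded complex $X$ is {\it proper} if there is a morphism $g:X\to Y$ with $Y\in\N(R)$ and $H^0(g)\neq0$. The {\it derived height} of $R$ is
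$$\dht R=\sup\{\pdepth X\mid X\text{ is proper}\}.$$
\end{df}

The case $Y=k$ is the normalization which Iyengar, Ma, Schwede, and Walker \cite{IMSW} impose on complexes of maximal depth over Noetherian rings. Allowing all $Y\in\N(R)$ is what makes Theorem \ref{pure-dht} possible. Note that if $R\to S$ is a local homomorphism, a complex which is proper over $S$ is proper over $R$.

\begin{prop}\label{bounds}
For every quasi-local ring $(R,\m)$ we have
$$\pdepth R\le\dht R\le\dim R.$$
If $R$ is Noetherian then $\dht R=\dim R$.
\end{prop}

\begin{pf}
The first inequality holds because $R$ is proper. For the second, suppose $d=\dim R$ is finite, $X$ is bounded, and $\pgrade(\x,X)>d$ for some $\x$ in $\m$. Let $\xi:R\to X$ and $g:X\to Y$ be morphisms with $Y\in\N(R)$. We must show that $g\xi=0$. By \cite[Proposition 2.4]{HM}, $C(\x)$ has no cohomology above degree $d$. Hence $C(\x)\otimes\xi=0$, and the composite $C(\x)\to R\to X$ is zero. So $g\xi$ factors through the cone of $C(\x)\to R$, which is built from finitely many shifts of modules $R_f$ with $f\in\m$. But $\Hom(R_f[i],Y)=0$, since $f$ acts on this group both invertibly and nilpotently. Thus $g\xi=0$.

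Now let $R$ be Noetherian, with $\m=(x_1,\dots,x_r)$. Let $X$ be the dualizing complex of the completion $\widehat R$, shifted so that $H^i_\m(X)=0$ for $i\neq d$. By local duality $H^0(X)$ is the Matlis dual of $H^d_\m(R)$, so it contains an element $\xi\neq0$. The kernel of $H^0(X)\to H^0(K(x_1^t)\otimes X)$ is $x_1^tH^0(X)$. By Krull's intersection theorem it does not contain $\xi$ for large $t$. Repeating this with $x_2,\dots,x_r$, we find a complex $K(x_1^{t_1},\dots,x_r^{t_r})\otimes X\in\N(R)$ in which $\xi$ survives. So $X$ is proper of depth $d$.
\end{pf}

Derived height satisfies the following form of Krull's height theorem.

\begin{prop}\label{krull}
Let $(R,\m)\to(S,\n)$ be a local homomorphism of quasi-local rings such that $\n=\sqrt{\m S+(y_1,\dots,y_r)}$. Then $\dht S\le\dht R+r$.
\end{prop}

\begin{pf}
Let $X$ be proper over $S$ and let $s\le\pdepth X$ be an integer. By Lemma \ref{grade}(b), there is a sequence $\x$ in $\m$ such that $C(\x,\y)\otimes_SX$ has no cohomology below degree $s$. By Lemma \ref{nil}(b), $X'=K(\y^t)\otimes_SX$ is proper over $S$ for some $t$, and hence proper over $R$. Its cohomology is $(\y)$-torsion, so
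$$C(\x)\otimes_RX'\simeq K(\y^t)\otimes_SC(\x,\y)\otimes_SX.$$
This complex has no cohomology below degree $s-r$. Thus $\dht R\ge s-r$.
\end{pf}

\begin{thm}\label{pure-dht}
Let $(R,\m)\to(S,\n)$ be a pure local homomorphism of quasi-local rings such that $\m S$ contains a power of $\n$. Then
$$\pdepth S\le\pdepth R\le\dht R=\dht S.$$
\end{thm}

\begin{pf}
By Lemma \ref{grade}(b), $\pdepth S$ can be computed using sequences $\x$ in $\m$. By Lemma \ref{pure}(a), $H^i_\x(R)$ embeds in $H^i_\x(S)$. This gives the first inequality. In view of Propositions \ref{bounds} and \ref{krull}, it remains to prove that $\dht R\le\dht S$.

Consider the $R$-linear functor $\Phi:D(R)\to D(S)$ given by
$$\Phi(Z)=(S\Lo_RZ^\vee)^\vee.$$
It commutes with tensoring by $K^*(\x)$. If $Z$ has no cohomology below a given degree, the same is true of $\Phi(Z)$. Moreover, the natural map $H^0(\Phi Z)\to H^0(Z)^{\vee\vee}$ is surjective by Lemma \ref{pure}(a).

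Let $X$ be proper over $R$, by way of $g:X\to Y$, and suppose $\pgrade(\x,X)\ge s\ge0$ with $\x$ in $\m$. The first two properties of $\Phi$ and Lemma \ref{grade}(a) give $\pgrade(\x,\Phi X)\ge s$. The third gives $H^0(\Phi g)\neq0$. By Lemma \ref{nil}(a), the cohomology of $\Phi Y$ is killed by a fixed power of $\m$, hence of $\n$. Passing to truncations, we get a morphism $\tau^{\le s}\Phi X\to\tau^{\le s}\Phi Y$ of bounded complexes which is nonzero on $H^0$ and whose target lies in $\N(S)$. The triangle $\tau^{\le s}\Phi X\to\Phi X\to\tau^{>s}\Phi X$ shows that $\pgrade(\x,\tau^{\le s}\Phi X)\ge s$. Hence $\dht S\ge s$.
\end{pf}

\section{Residue fields of finite flat dimension}

To bound the derived height of a coherent regular ring $S$, we must replace the complexes in $\N(S)$ by modules. When $S$ is Noetherian this is done by Lemma \ref{nil}(b), applied to a regular system of parameters. In general a regular sequence only takes us as far as a ring whose maximal ideal is idempotent, and we study such rings first. The following lemma is the classical Hopf algebra argument (cf.\ \cite{As}).

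\begin{lem}\label{hopf}
Let $(A,\m,k)$ be quasi-local with $\fd_Ak\le d<\infty$. Then $T=\Tor^A(k,k)$ has finite dimension over $k$.
\end{lem}

\begin{pf}
Let $P\to k$ be a free resolution which is a graded-commutative DG algebra, obtained by Tate's process of adjoining variables (possibly infinitely many in each degree). We identify the algebra $T=H(P\otimes P)$ with $H(P\otimes k)$ and with $H(k\otimes P)$. The map
$$P\otimes P\to P\otimes k\otimes P=(P\otimes k)\otimes_k(k\otimes P),\qquad a\otimes b\mapsto a\otimes1\otimes b,$$
induces an algebra map $\Delta:T\to T\otimes_kT$. Its composite with the augmentation of either factor is the identity. So if $\mathfrak t=T_{>0}$, then $\Delta(z)\equiv z\otimes1+1\otimes z$ modulo $\mathfrak t\otimes\mathfrak t$ for all $z\in\mathfrak t$.

Iterating $\Delta$ gives an algebra map $T\to(T/\mathfrak t^2)^{\otimes r}$. For homogeneous $z_1,\dots,z_r\in\mathfrak t$, it sends $z_1\cdots z_r$ to
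$$\sum_{\sigma}\pm z_{\sigma(1)}\otimes\cdots\otimes z_{\sigma(r)}\in(\mathfrak t/\mathfrak t^2)^{\otimes r},$$
the sum being over all permutations. This is nonzero if the $z_i$ are linearly independent modulo $\mathfrak t^2$. Since $\mathfrak t^{d+1}=0$, it follows that $\dim_k\mathfrak t/\mathfrak t^2\le d$, and then that $T$ has finite dimension.
\end{pf}

\begin{thm}\label{idempotent}
Let $(A,\m,k)$ be a quasi-local ring with $\m=\m^2$ and $\fd_Ak\le d<\infty$. Then $\Tor^A_i(k,k)=0$ for all $i>0$.
\end{thm}

\begin{pf}
In this proof $\otimes$ denotes the derived tensor product over $A$. Let $\D$ be the class of complexes $Z$ with $H_i(Z)=0$ for $i\ll0$ and $\m H_i(Z)=0$ for all $i$. It is closed under cones because $\m=\m^2$. Suppose $Z\in\D$ and $H_i(W)=0$ for $i\ll0$. Each $H_i(W\otimes Z)$ depends only on a bounded truncation of $Z$, which is built from finitely many $k$-vector spaces. Hence $W\otimes Z\in\D$, and $W\otimes Z=0$ if $W\otimes k=0$.

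{\it Step 1. There is a morphism $\eta:A\to E$ with $E\in\D$ and $H_i(E)=0$ for $i<0$, which induces isomorphisms}
\begin{equation}\label{E}
Z\simeq E\otimes Z\quad\text{\it and}\quad\Hom(E[i],Z)\cong H_i(Z)\qquad\text{\it for all }Z\in\D.
\end{equation}
This is the derived idempotent quotient of Hebestreit and Scholze \cite{HS}; we include the construction. The cone of the natural map $\m^{\otimes(r+1)}\to\m^{\otimes r}$ is $\m^{\otimes r}\otimes k$, the $r$th tensor power over $k$ of $\m\otimes k$. As $H_0(\m\otimes k)=\m/\m^2=0$, this cone has $H_i=0$ for $i<r$. Let $J$ be the homotopy inverse limit of the $\m^{\otimes r}$. Then $J\to\m^{\otimes r}$ is an isomorphism on $H_i$ for $i\le r-2$. Letting $r$ grow, we see that $J\otimes k=0$. Let $E$ be the cone of $J\to A$. In any given degree its homology is that of the cone of $\m^{\otimes r}\to A$ for large $r$. So $E\in\D$ and $H_i(E)=0$ for $i<0$.

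For $Z\in\D$ we have $J\otimes Z=0$, which gives the first isomorphism. For any $f:J[i]\to Z$, the composite of $f$ with $Z\simeq E\otimes Z$ factors through $E\otimes J[i]=0$. So $f=0$, which gives the second.

{\it Step 2. The module $k$ is obtained from $E$ by finitely many shifts and cones.} We prove this for every $Z\in\D$ such that $H(Z\otimes k)$ has finite dimension, by induction on that dimension. Lemma \ref{hopf} says that $k$ is such a complex. Suppose $Z\neq0$, and let $a$ be least with $H_a(Z)\neq0$. Then $H_a(Z)\cong H_a(Z\otimes k)$. By \eqref{E}, a nonzero element of $H_a(Z)$ gives a morphism $E[a]\to Z$ such that $k[a]\simeq E[a]\otimes k\to Z\otimes k$ is injective on homology. The induction hypothesis applies to its cone.

{\it Step 3. For some finitely generated ideal $I\subseteq\m$, the morphism $\eta_I:A\to E\otimes A/I$ induced by $\eta$ factors through $k$.} Represent $E$ by a complex of free modules in nonnegative homological degrees. Then $E/\m E\simeq k$ is the direct limit of the complexes $E/IE\in\D$, where $I$ runs over the finitely generated ideals contained in $\m$. The natural map
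$$\varinjlim_I\Hom(Z,E/IE)\to\Hom(Z,E/\m E)$$
is bijective when $Z$ is a shift of $E$, by \eqref{E}. By Step 2 and the five lemma it is bijective for $Z=k$. So the isomorphism $k\to E/\m E$ induced by $\eta$ lifts to some $\sigma:k\to E/IE$. The map $H_0(E/IE)\to H_0(E/\m E)$ is bijective, because $\m H_0(E)=0$. Therefore $\eta_I$ is the composite of $A\to k$ and $\sigma$.

{\it Step 4. $E$ is bounded.} Let $L$ be an $A/I$-module and put $Z=E\otimes L$. The composite
$$Z\xrightarrow{\ \eta_I\otimes Z\ }E\otimes A/I\otimes E\otimes L\longrightarrow E\otimes E\otimes L,$$
whose second map comes from $A/I\otimes L\to L$, is the isomorphism $\eta\otimes Z$. By Step 3 it factors through $k\otimes Z\simeq k\otimes L$, which is bounded. So $E\otimes L$ is bounded. Write $I=(x_1,\dots,x_r)$. The complex $K(\x)$ is built from its finitely many homology modules, and these are $A/I$-modules. Hence $E\otimes K(\x)$ is bounded. On the other hand, $x_j$ kills the homology of any $Z\in\D$, so $H(Z)$ embeds in $H(Z\otimes K(x_j))$. It follows that $H(E)$ embeds in $H(E\otimes K(\x))$.

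To finish, let $a$ and $b$ be the largest integers such that $H_a(E)\neq0$ and $\Tor_b^A(k,k)\neq0$. All $H_j(E)$ are $k$-vector spaces, so the spectral sequence $\Tor_i^A(H_j(E),k)\Rightarrow H_{i+j}(E\otimes k)$ gives
$$H_{a+b}(E\otimes k)\cong\Tor_b^A(H_a(E),k)\neq0.$$
Since $E\otimes k\simeq k$ and $a,b\ge0$, we conclude that $b=0$.
\end{pf}

\begin{thm}\label{factor}
Let $(S,\n,k)$ be a coherent regular quasi-local ring with $\pdepth S=d<\infty$.
\begin{enumerate}[(a)]
\item Every $S$-module has flat dimension at most $d$.
\item Every morphism $S\to Y$ with $Y\in\N(S)$ factors through a module of finite length.
\end{enumerate}
\end{thm}

\begin{pf}
If $I$ is a finitely generated ideal then $S/I$ has a finite free resolution. Its projective dimension is at most $d$ by the Auslander-Buchsbaum formula \cite[Chapter 6, Theorem 2]{No}. This proves (a).

For (b), suppose first that there is an element $u\in\n\setminus\n^2$. Since $S$ is a domain \cite{Be}, $u$ is a non-zero-divisor on $S$ and on $\n$. So
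$$\fd_{S/uS}(\n/u\n)\le\fd_S\n=\fd_Sk-1.$$
The submodule $uS/u\n\cong k$ of $\n/u\n$ is a direct summand, since it maps injectively to the vector space $\n/\n^2$. Hence $\fd_{S/uS}k<\fd_Sk$. The ring $S/uS$ is coherent, so its finitely presented modules have minimal resolutions by finite free modules, and these resolutions now have finite length. Thus $S/uS$ is again coherent regular. After at most $d$ such steps we reach a regular sequence $\mathbf u$, possibly empty, such that the maximal ideal $\m$ of $A=S/(\mathbf u)$ is idempotent and $\fd_Ak<\infty$. By Theorem \ref{idempotent}, $\m\Lo_Ak=0$.

Call a map of $S$-modules $L\to L'$ an {\it equivalence} if $L\Lo_Sk\to L'\Lo_Sk$ is an isomorphism. In that case $\Hom(L',Y)\to\Hom(L,Y)$ is bijective for all $Y\in\N(S)$: this holds by adjunction when $Y$ is a shift of a $k$-vector space, and follows in general from the five lemma. The map $A\to k$ is an equivalence. Indeed, $A\Lo_Sk$ is built in $D(A)$ from finitely many $k$-vector spaces, so
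$$\m\Lo_Sk\simeq\m\Lo_A(A\Lo_Sk)=0.$$

We claim that if $L$ has a finite filtration with all factors isomorphic to $A$, then there is an equivalence $L\to N$ with $N$ of finite length. Inductively, suppose we have an exact sequence $0\to L_1\to L\to A\to0$ and an equivalence $L_1\to N_1$ with $N_1$ of finite length. Form the pushout $0\to N_1\to L'\to A\to0$. Since $\Ext^1_S(k,N_1)\to\Ext^1_S(A,N_1)$ is bijective, this sequence is the pullback of an extension $0\to N_1\to N\to k\to0$. Both $L\to L'$ and $L'\to N$ are equivalences, and the claim follows.

Finally, by Lemma \ref{nil}(b), a morphism $S\to Y$ factors through some $K(\mathbf u^t)$. The triangles $K(a)\to K(ab)\to K(b)$ show that $K(\mathbf u^t)$ is an iterated extension of copies of $K(\mathbf u)\simeq A$. So it is isomorphic to a module $L$ as in the claim, and the morphism $L\to Y$ factors through $N$.
\end{pf}

\section{The Cohen-Macaulay property}

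\begin{df}\label{CM}
A ring $R$ is {\it Cohen-Macaulay} if $\pdepth R_\p=\dht R_\p$ for every prime $\p$ of $R$. The value $\infty$ is allowed.
\end{df}

By Proposition \ref{bounds}, this has its usual meaning for Noetherian rings. The condition involves only the rings $R_\p$, so it passes to all localizations and can be tested on the localizations at maximal ideals. As in the Noetherian case, it lets one recognize regular sequences by heights.

\begin{prop}
Let $R$ be Cohen-Macaulay and let $x_1,\dots,x_r$ generate a proper ideal. The sequence is regular if and only if $\dht R_\p\ge i$ for every $i$ and every prime $\p$ containing $x_1,\dots,x_i$.
\end{prop}

\begin{pf}
If the sequence is regular then $\pdepth R_\p\ge i$ for such $\p$. If not, let $i$ be least such that $x_i$ is a zero-divisor on $R'=R/(x_1,\dots,x_{i-1})$. Then $x_i$ lies in a weakly associated prime $\p$ of $R'$. By \cite[Lemma 2.8]{HM} we have $\pdepth R'_\p=0$, so $\dht R_\p=\pdepth R_\p=i-1$.
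\end{pf}

\begin{thm}\label{regular}
Every coherent regular ring is Cohen-Macaulay.
\end{thm}

\begin{pf}
It suffices to show that $\dht S\le d$ when $(S,\n)$ is a coherent regular quasi-local ring with $\pdepth S=d<\infty$. Suppose instead that $X$ is proper, by way of $g:X\to Y$, and that $\pgrade(\x,X)>d$ for some $\x$ in $\n$. Choose $\psi\in H^0(Y)^\vee$ with $\psi\circ H^0(g)\neq0$. For modules $N$ there is a natural isomorphism
$$\Hom(N,Y^\vee)\cong H^0(N\Lo_SY)^\vee.$$
So $\psi$ corresponds to a morphism $S\to Y^\vee$. By Theorem \ref{factor}(b), this factors through a map $S\to N$ with $N$ of finite length. In other words, $\psi$ factors through the induced map $H^0(Y)\to H^0(N\Lo_SY)$. Hence $\psi\circ H^0(g)$ factors through $H^0(N\Lo_SX)$. This group is zero by Theorem \ref{factor}(a) and Lemma \ref{grade}(c), a contradiction.
\end{pf}

We turn to subrings.

\begin{thm}\label{descent}
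Let $R\to S$ be pure. Suppose that whenever a prime $\q$ of $S$ lies over $\p$, the maximal ideal of $S_\q/\p S_\q$ is nilpotent. If $S$ is Cohen-Macaulay then so is $R$.
\end{thm}

\begin{pf}
Given $\p$, choose $\q$ as in Lemma \ref{pure}(b). Since $\pdepth S_\q=\dht S_\q$, the inequalities of Theorem \ref{pure-dht} for $R_\p\to S_\q$ are equalities.
\end{pf}

\begin{cor}\label{invariants}
Let $S$ be a Cohen-Macaulay ring. A subring $R$ is Cohen-Macaulay in each of the following cases:
\begin{enumerate}[(a)]
\item $R$ is a module retract of $S$ and $S$ is finite over $R$.
\item $R=S^G$ for a finite group $G$ whose order is a unit in $S$.
\end{enumerate}
\end{cor}

\begin{pf}
In case (a) the rings $S_\q/\p S_\q$ are Artinian, so Theorem \ref{descent} applies. In case (b), averaging over $G$ splits $R\to S$. To verify the condition on $\q$ and $\p$, localize so that $\p$ is the maximal ideal of $R$. The ideal $J=\sqrt{\p S}$ is $G$-stable and $J\cap R=\p$. As $S$ is integral over $R$, we have $JS_\q=\q S_\q$. So it is enough to prove $J^{|G|}\subseteq\p S$, for which we use an identity due to Benson (see \cite{Fo}). Let $(a_g)_{g\in G}$ be a family of elements of $J$. Then
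$$\sum_{h\in G}\prod_{g\in G}\bigl(a_g-hg(a_g)\bigr)=0,$$
because the factor with $g=h^{-1}$ vanishes. Expanding, we find that $|G|\prod_ga_g$ is an $S$-linear combination of the elements $\sum_hh\bigl(\prod_{g\in U}g(a_g)\bigr)$ for nonempty $U\subseteq G$. These lie in $J\cap R=\p$.
\end{pf}

Next we consider flat extensions.

\begin{thm}\label{flat}
\begin{enumerate}[(a)]
\item Let $R\to S$ be flat and finitely presented, with Cohen-Macaulay fibers. If $R$ is Cohen-Macaulay then so is $S$.
\item Let $R\to S$ be faithfully flat, with each fiber Noetherian or reduced. If $S$ is Cohen-Macaulay then so is $R$.
\item A direct limit of Cohen-Macaulay rings along flat maps is Cohen-Macaulay.
\end{enumerate}
In particular, a polynomial ring over $R$ in any set of variables is Cohen-Macaulay if and only if $R$ is.
\end{thm}

\begin{pf}
For (a), let $\q$ lie over $\p$, and lift a system of parameters of $S_\q/\p S_\q$ to $y_1,\dots,y_r\in S_\q$. By \cite[11.3.7]{EGA}, $\y$ is a regular sequence and $S_\q/(\y)$ is flat over $R_\p$. (For $S=R[t]$ this is elementary, as one can take $\y$ to be empty or a single monic polynomial in $R_\p[t]$.) The maximal ideal of $S_\q/(\y)$ is the radical of the extension of $\p$, so $\pdepth S_\q/(\y)=\pdepth R_\p$ by faithful flatness. By Proposition \ref{krull},
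$$\pdepth S_\q=r+\pdepth R_\p=r+\dht R_\p\ge\dht S_\q.$$

For (b), given $\p$, let $\q$ correspond to a minimal prime of the fiber over $\p$. Then $S_\q/\p S_\q$ is Artinian and $R_\p\to S_\q$ is faithfully flat. Apply Theorem \ref{pure-dht}.

For (c), after localizing we may assume that $R=\varinjlim R_\lambda$, where all rings are quasi-local and all maps are flat and local. Let $X$ be proper over $R$ and let $\x$ lie in the maximal ideal. Then $\x$ comes from some $R_\lambda$, and $X$ is proper over $R_\lambda$. Hence
$$\pgrade(\x,X)\le\dht R_\lambda=\pdepth R_\lambda\le\pdepth R,$$
and so $\dht R\le\pdepth R$.
\end{pf}

\begin{thm}\label{main}
Definition \ref{CM} satisfies {\rm (G1), (G2), (G3), (H1)}, and {\rm (H2)}.
\end{thm}

\begin{pf}
We noted (G1) and (H2) after the definition. Theorem \ref{regular} is (G2), and together with Corollary \ref{invariants}(a) it gives (G3). Theorem \ref{flat} contains (H1).
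\end{pf}

By Proposition \ref{bounds}, any ring with $\pdepth R_\p=\dim R_\p$ for all $\p$ is Cohen-Macaulay. This covers zero-dimensional rings and one-dimensional domains. It also covers the absolute integral closure $R^+$ of an excellent domain $R$ of prime characteristic (compare \cite[Theorem 4.11]{HM} and \cite{An2}). For if $\q\subset R^+$ lies over $\p$, then a system of parameters of $R_\p$ is regular on $(R^+)_\q$ by \cite{HH1}, while $\dim(R^+)_\q\le\dim R_\p$. On the other hand, as with the notion of Hamilton and Marley, the property can be lost modulo a non-zero-divisor. Their example shows this.

\begin{ex}
Let $R=\mathbb C+x\mathbb C[[x,y]]$ \cite[Example 4.9]{HM}. This is a quasi-local domain with maximal ideal $\sqrt{xR}$. Proposition \ref{krull} for $\mathbb C\to R$ gives $\dht R=1=\pdepth R$. Since $R_x=\mathbb C[[x,y]]_x$ is regular, $R$ is Cohen-Macaulay. In $R/xyR$ the element $x$ kills $xy^2\neq0$, so $\pdepth R/xyR=0$. But the quotient $\mathbb C[[x]]$ of this ring is a proper module of depth one. Hence $R/xyR$ is not Cohen-Macaulay.
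\end{ex}

We do not know whether the hypothesis on the fibers in Theorem \ref{flat}(b) is needed, or whether Theorem \ref{descent} holds for all pure integral extensions.

\section{Rings of invariants without finiteness}

A module retract of a Noetherian regular ring containing a field is Cohen-Macaulay, whether or not the extension is finite (\cite{HR}, \cite{HH2}). One might therefore hope to delete the finiteness hypothesis from (G3). We now show that this is impossible.

The model for the construction is Hochster's well-known example of the polynomial ring generated by the three $2\times2$ minors of a generic $2\times3$ matrix over $\Q$. It is a module retract of the ambient ring, over which the syzygies of its three variables become free. We make all kernels free at once by adjoining generic bases. Related ideas occur in Bruns's generic free resolutions \cite{Br} and in O'Sullivan's work on torsors under proreductive groups \cite{OS}.

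\begin{lem}\label{step}
Every Krull domain $D$ containing $\Q$ is a subring of a Krull domain $D'$ such that:
\begin{enumerate}[(a)]
\item $D$ is a module retract of $D'$, and is the ring of invariants of a group of automorphisms of $D'$.
\item Every automorphism of $D$ extends to $D'$.
\item For every matrix with entries in $D$, its kernel over $D'$ is free of finite rank.
\item Every exact sequence $0\to D^r\to D^b\to D^a$ remains exact over $D'$.
\end{enumerate}
\end{lem}

\begin{pf}
Let $K$ be the fraction field of $D$, and let $\p$ range over the primes of height at most one. Thus $D_\p$ is $K$ or a discrete valuation ring, and $D=\bigcap D_\p$. For each matrix $\alpha:D^b\to D^a$, of any size, let $M_\alpha$ be its kernel and $r_\alpha$ the rank of $M_\alpha$. Then $(M_\alpha)_\p$ is a free direct summand of $D_\p^b$. Let $F_\p$ be the universal $D_\p$-algebra $F$ equipped with an ordered basis of $F\otimes_DM_\alpha$ for every $\alpha$. A choice of bases of the modules $(M_\alpha)_\p$ gives an isomorphism
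\begin{equation}\label{frames}
F_\p\cong D_\p\otimes_\Q O,\qquad O=\Q[Z_\alpha,\det(Z_\alpha)^{-1}\mid\text{all }\alpha],
\end{equation}
where $Z_\alpha$ is an $r_\alpha\times r_\alpha$ matrix of indeterminates. The universal property gives $F_0=K\otimes_{D_\p}F_\p$, so each $F_\p$ is a subring of $F_0$. Put
$$D'=\bigcap_\p F_\p.$$

We first check that $D'$ is Krull. Each $F_\p$ is a unique factorization domain. If $\p\neq0$, then $V_\p=(F_\p)_{\p F_\p}$ is a discrete valuation ring and $F_\p=F_0\cap V_\p$. Fix $K$-bases of the spaces $K\otimes M_\alpha$. In the resulting coordinates, a nonzero $f\in F_0$ is a polynomial in finitely many $Z_\alpha$ divided by a product of their determinants. For all but finitely many $\p$, the chosen bases for these $\alpha$ are bases of the $(M_\alpha)_\p$, and the nonzero coefficients of the polynomial are units of $D_\p$. For such $\p$, $f$ is a unit of $V_\p$. So $D'$ is the intersection of the Krull domain $F_0$ with a family of discrete valuation rings of finite character, and is therefore Krull.

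The group $\Gamma=\prod_\alpha\operatorname{GL}_{r_\alpha}(\Q)$ acts compatibly on all the $F_\p$ by changing the universal bases. Under \eqref{frames} it acts by right translation on $O$. General linear groups over $\Q$ are linearly reductive and have Zariski dense rational points. So $O$ is a semisimple $\Gamma$-module with $O^\Gamma=\Q$, and $F_\p$ is semisimple with $F_\p^\Gamma=D_\p$. Hence $(D')^\Gamma=D$. The projection $\rho:F_0\to K$ along the nontrivial isotypic components is $K$-linear and carries each $F_\p$ into $D_\p$. It thus restricts to a retraction $D'\to D$. This proves (a).

An automorphism of $D$ permutes the matrices $\alpha$ and the primes $\p$. By the universal property it induces an automorphism of $F_0$ permuting the $F_\p$, which gives (b).

Now consider a complex $0\to(D')^r\to(D')^b\to(D')^a$ which is exact over every $F_\p$. It is then exact over $D'$: a cycle in $(D')^b$ has a unique preimage in $F_0^r$, and this preimage lies in every $F_\p^r$. As each $F_\p$ is flat over $D$, this proves (d). For (c), the universal basis attached to $\alpha$ forms the columns of a $b\times r_\alpha$ matrix $\beta$. Its entries lie in every $F_\p$, hence in $D'$. The complex formed by $\beta$ and $\alpha$ is exact over every $F_\p$ by flatness, so it is exact over $D'$.
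\end{pf}

\begin{thm}\label{wild}
Let $R$ be a Krull domain containing $\Q$. There is a coherent regular domain $S$ of weak dimension at most two, and a group $G$ of automorphisms of $S$, such that $R=S^G$ and $R$ is a module retract of $S$.
\end{thm}

\begin{pf}
Put $D_0=R$, $D_{i+1}=D_i'$, and $S=\bigcup D_i$. Let $I$ be an ideal of $S$ with $b$ generators. They form a row matrix over some $D_i$. By Lemma \ref{step}(c), this matrix fits into an exact sequence $0\to D_{i+1}^r\to D_{i+1}^b\to D_{i+1}$. By (d) the sequence stays exact over all later $D_j$, and hence over $S$. So there is an exact sequence $0\to S^r\to S^b\to I\to0$. Thus $S$ is coherent regular of weak dimension at most two.

The composites of the retractions $D_{i+1}\to D_i$ are compatible and define a retraction $S\to R$. Let $G$ be the group of $R$-algebra automorphisms of $S$. If $s\in D_{i+1}\setminus D_i$, then by (a) some automorphism of $D_{i+1}$ fixes $D_i$ and moves $s$. By (b) it extends to an element of $G$. Hence $S^G=R$.
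\end{pf}

\begin{cor}
No property of rings satisfies both {\rm (G1)} and the statement obtained from {\rm (G3)} by deleting the hypothesis that $S$ is finite over $S^G$.
\end{cor}

\begin{pf}
Apply Theorem \ref{wild} to a normal Noetherian domain containing $\Q$ which is not Cohen-Macaulay. A standard example is the Segre product of $\mathbb C[x,y,z]/(x^3+y^3+z^3)$ and $\mathbb C[s,t]$.
\end{pf}

\begin{rmk}
Taking $R=\Q[x_1,\dots,x_r]$ and using Lemma \ref{pure}(a), we get a coherent ring $S$ of weak dimension at most two with $H^r_\x(S)\neq0$. So the depth of a coherent regular ring does not bound the degrees in which \v Cech cohomology occurs, and cohomological dimension could not replace derived height in Definition \ref{CM}.
\end{rmk}

Theorem \ref{wild} has no analogue in prime characteristic. The proof below is a variation on Hochster's use of Frobenius in the direct summand theorem \cite{Ho}.

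\begin{prop}\label{charp}
Let $S$ be a coherent regular ring of prime characteristic $p$. Every excellent Noetherian pure subring $R$ of $S$ is Cohen-Macaulay.
\end{prop}

\begin{pf}
By Lemma \ref{pure}(b) we may assume that $(R,\m)$ is local and $S$ is quasi-local. Both are then domains. The Frobenius map $F$ of $S$ is flat. Indeed, acyclicity of a finite free complex depends only on the polynomial grades of its ideals of minors of the expected sizes \cite[Theorem 9.1.6]{BH}, and $F$ does not change the radicals of these ideals. So base change along $F$ preserves the acyclicity of a finite free resolution of $S/I$, for every finitely generated ideal $I$.

Let $S'$ be a domain which is a finite extension of $S$. It embeds in a finite free $S$-module, so it is finitely presented. Let $\tau$ be the image of evaluation at $1$, a map $\Hom_S(S',S)\to S$. This ideal is nonzero, and it is finitely generated by coherence. By flatness, the corresponding ideal for $F^*S'$ is $\tau^{[p]}$. The $S$-linear map $F^*S'\to S'$ given by $s\otimes b\mapsto sb^p$ preserves $1$. Hence $\tau\subseteq\tau^{[p]}\subseteq\tau^2$, and $\tau=S$ by Nakayama's lemma.

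Thus every such extension splits, and $S\to S^+$ is pure. Since $R\to S^+$ factors through $R^+$, the map $R\to R^+$ is pure. So $H^i_\m(R)$ embeds in $H^i_\m(R^+)$, which is zero for $i<\dim R$ by \cite{HH1}.
\end{pf}

We do not know whether Proposition \ref{charp} holds in mixed characteristic for the local rings of $R$ whose residue characteristic is positive.

\end{document}
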